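# Minkowski content of the exceptional times of the KPZ fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $h=(h_t)$ be the KPZ fixed point, started from any profile for which $h_t$ always attains its maximum. For $k=2,3$ and $a>0$, consider the set of times when $h_t$ has $k$ maximizers at mutual distances at least $a$. We show that Lebesgue measure on the $\varepsilon$-neighborhood of this set, divided by $\varepsilon^{(k-1)/3}$, converges a.s. to a universal positive multiple of a local time. Thus the exceptional times have an exact Minkowski content in their dimensions $2/3$ and $1/3$. This sharpens the dimension theorems of Corwin, Hammond, Hegde, and Matetski and of Dauvergne. The proof combines a forward and a backward martingale approximation.

*MSC2020 subject classifications:* 60K35, 60J55, 28A80

*Key words and phrases:* Directed landscape, exceptional times, twin peaks, local time, Minkowski content, Bessel process, reverse martingale.

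## 1. Introduction

The *KPZ fixed point* with initial profile $h_0$ is the function-valued Markov process $h=(h_t)$ given by
$$h_t(y)=\sup_{x\in\mathbb R}\{h_0(x)+\mathcal L(x,0;y,t)\},\qquad t>0,\ y\in\mathbb R,$$
where $\mathcal L$ is the *directed landscape*. We always assume that $h_0:\mathbb R\to[-\infty,\infty)$ is upper semicontinuous, not identically $-\infty$, and bounded above by a multiple of $1+|x|$. The process was constructed in [18] and the landscape in [6], and the displayed formula comes from [19]. The basic example is the *narrow wedge*, where $h_0(0)=0$ and $h_0=-\infty$ elsewhere.

Call $h_0$ *decaying* if a.s. $h_t$ attains its supremum for every $t>0$. This holds whenever $h_0(x)/\log^{2/3}|x|\to-\infty$ (cf. Section 3 of [5]). The maximizers of $h_t$ are the endpoints of optimal polymers with a free end, and for fixed $t$ there is a.s. only one. For the narrow wedge this was conjectured by Johansson [15] and proved by Corwin and Hammond [2]. The general case follows from [20].

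Uniqueness fails at exceptional times. Let $\mathcal T_k$ be the set of times with exactly $k$ maximizers. Corwin, Hammond, Hegde, and Matetski [3] began the study of these sets and bounded their Hausdorff dimension by $2/3$. Dauvergne [5] proved that $\mathcal T_2$ and $\mathcal T_3$ have dimensions $2/3$ and $1/3$ in every interval. To our knowledge the literature stops at these exponents. It leaves open whether the exceptional times have a definite size in their dimension, and whether they determine a canonical measure. For the zero set of Brownian motion both questions are answered by Kingman's description of local time [17], but that result relies on regeneration, which is not available here.

Since $\mathcal T_k$ is dense, we must keep the maximizers apart. For $a>0$ put
$$G_k^a(t)=\max h_t-\max\Big\{\min_{i\le k}h_t(y_i);\ y_{i+1}-y_i\ge a\text{ for all }i<k\Big\},\qquad \mathcal T_k^a=\{t>0;\ G_k^a(t)=0\}.$$
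Write $\lambda$ for Lebesgue measure and $F^\varepsilon$ for the $\varepsilon$-neighborhood of a set $F$. Theorem 5.2 answers both questions. For $k=2,3$ and every decaying $h_0$, it gives a random measure $\ell_k^a$ such that a.s., in the vague topology,
$$k^{-1}\varepsilon^{1-k}\,1\{G_k^a\le\varepsilon\}\cdot\lambda\to\ell_k^a,\qquad \varepsilon^{(1-k)/3}\,1_{(\mathcal T_k^a)^\varepsilon}\cdot\lambda\to c_k\,\ell_k^a .$$
The constant $c_k\in(0,\infty)$ depends only on $k$, and every open interval has positive mass once $a$ is small enough. The first limit defines a local time in terms of the heights of competing peaks. The second shows that this local time is a function of the exceptional set alone. As corollaries we obtain exact asymptotics for the number of gaps in $\mathcal T_k^a$, and we show that the peaks at a typical exceptional time look like independent Bessel processes.

Our general plan is to replace a neighborhood measure by a conditional mean, control the error by a variance bound, and interpolate by monotonicity. Kallenberg [16] uses this plan for superprocesses. From [5] we take the Bessel initial profile and the idea of passing between initial profiles by Brownian absolute continuity.

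The difficulty is that we have no asymptotic formula for the conditional probability of a tie, given the past. We avoid it in two ways. First, as in the theory of occupation densities [10], we average over the difference in height between the peaks, and return to difference zero only at the end. Second, we also condition on the future, as in Gordin's martingale approximation [11]. This works because the evolution soon forgets a small window around each maximizer.

Section 2 collects the properties of $\mathcal L$ that we need and defines $c_k$. Section 3 proves the loss of memory, and Section 4 derives asymptotics at almost every level, with a power saving. Section 5 contains the main results. The dimension theorem of [5] is used only to show that the limits are nonzero. Local times on other exceptional sets have been constructed by Hammond, Pete, and Schramm [12] for dynamical percolation, and by Ganguly and Zhang [9] for geodesics in $\mathcal L$.

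Throughout, $k\in\{2,3\}$ and $d=k-1$. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the supremum norm of a function or the total variation of a measure, and $\lesssim$ for inequality up to a constant factor. Define $D:\mathbb R^k\to\mathbb R^d$ by $Dw=(w_i-w_k)_{i<k}$, and put
$$H=\{Dw;\ \max\nolimits_iw_i-\min\nolimits_iw_i\le1\}.$$
Then $H\subset[-1,1]^d$ and $\lambda^dH=k$. Brownian motions have variance parameter 2. A *Bessel process* is the Euclidean norm of a three-dimensional Brownian motion starting at 0, and a two-sided one consists of two independent halves.

## 2. Local independence and the Bessel profile

We recall some facts from Sections 9 and 10 of [6]. The landscape $\mathcal L(x,s;y,t)$ is continuous on $\{s<t\}$ and independent over disjoint time intervals. Its distribution is invariant under shifts of space and time, and under the scaling $q^{-1}\mathcal L(q^2x,q^3s;q^2y,q^3t)$. Its composition law gives
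$$h_t(y)=\max_x\{h_s(x)+\mathcal L(x,s;y,t)\},\qquad s<t.$$
For $x\le x'$ and $y\le y'$ we have
$$\mathcal L(x',s;y',t)-\mathcal L(x,s;y',t)\ge\mathcal L(x',s;y,t)-\mathcal L(x,s;y,t).\tag{1}$$
By Corollary 10.7 of [6], there is for each $T$ a random variable $\Gamma_T\ge1$ with $Ee^{\Gamma_T}<\infty$ such that
$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Gamma_T\,(t-s)^{1/4}\log^2(2+|x|+|y|),\qquad0\le s<t\le T.\tag{2}$$
We choose $\Gamma_T$ minimal and write $\Gamma=\Gamma_1$. By (2), $h$ is jointly continuous on $(0,\infty)\times\mathbb R$.

We also need three comparisons with a two-sided Brownian motion $B$.

**(B1)** If $h_0=B$ is independent of $\mathcal L$, then $h_t-h_t(0)$ is distributed as $B$ for every $t$ (Theorem 4.5 of [18]).

**(B2)** For any $h_0$ and $t>0$, the distribution of $h_t-h_t(0)$ on a compact interval is absolutely continuous with respect to that of $B$ (Theorem 1.2 of [20]).

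**(B3)** Let $S(x)=\mathcal L(x,0;0,1)-\mathcal L(0,0;0,1)$. Then $P\{S\in F\}\lesssim P\{B\in F\}^{1/2}$ for all Borel sets $F\subset C[-1,1]$ (a weak form of Theorem 1.1 of [1]).

Our first lemma is a quantitative form of Proposition 2.6 in [5]. Related versions appear in [4, 13], and we use the same coupling. Write $\mathcal L^z(x,s;y,t)=\mathcal L(z+x,s;z+y,t)$.

**Lemma 2.1** *Let $n\ge2$, and let $z_1,\dots,z_k$ have mutual distances greater than $4n$. Consider the $k$ fields $\mathcal L^{z_i}(x,0;y,u)$ with $|x|,|y|\le n$ and $0<u\le1$. The total variation distance between their joint distribution and the product of their distributions is $\lesssim1/n$.*

*Proof:* By Theorems 1.7 and 1.8 of [7], rescaled Poisson last passage percolation converges in distribution to $\mathcal L$, together with its geodesics between fixed endpoints. Let $\Pi$ be the Poisson process, in rescaled coordinates. Form $\Pi_i$ by keeping $\Pi$ in the strip $|x-z_i|<2n$ and resampling it independently elsewhere. The strips are disjoint, so $\Pi_1,\dots,\Pi_k$ are independent.

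For each $i$ and each sign, consider geodesics from $(z_i\pm3n/2,0)$ to $(z_i\pm3n/2,1)$ in both $\Pi$ and $\Pi_i$. Suppose that all $4k$ of them deviate from the vertical by less than $n/2$. An excursion of a path across a geodesic can be replaced by a piece of that geodesic without loss of weight. Hence the passage values from $(z_i+x,0)$ to $(z_i+y,u)$ are attained inside the $i$th strip, and they agree for $\Pi$ and $\Pi_i$.

Total variation distance is lower semicontinuous under weak convergence. The distance in the lemma is therefore $\lesssim P\{\|\pi\|\ge n/2\}$, where $\pi$ is the geodesic of $\mathcal L$ from $(0,0)$ to $(0,1)$. If $\pi(r)=x$ with $|x|\ge1$, then
$$\mathcal L(0,0;0,1)=\mathcal L(0,0;x,r)+\mathcal L(x,r;0,1),$$
and (2) gives $4x^2\le3\Gamma\log^2(2+|x|)$. Thus $\|\pi\|\lesssim\Gamma$, and Markov's inequality completes the proof. $\Box$

For $r\in C[-n,n]$ define
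$$m^n[r,\mathcal L](u)=\max_{|x|,|y|\le n}\{\mathcal L(x,0;y,u)-r(x)\},\qquad0<u\le1.$$
By (2) this path extends continuously to $u=0$. Now let $R$ be a two-sided Bessel process independent of $\mathcal L$. Put $m^n=m^n[R,\mathcal L]$, and let $m$ be the corresponding supremum over all $x,y\in\mathbb R$. Thus $m(u)$ is the maximum at time $u$ of the KPZ fixed point started from $-R$. We shall use the elementary bound
$$P\{\inf\nolimits_{x\ge l}R(x)\le r\}=E\big(1\wedge (r/R(l))\big)\lesssim r/\sqrt l.\tag{3}$$

**Lemma 2.2** *The path $m$ is a.s. continuous on $[0,1]$ with $m(0)=0$, and $\|m\|$ has finite moments of all orders. Furthermore,*
$$P\{m^n\ne m\ \text{ or }\ \|m\|>\log^4n\}\lesssim n^{-1/4},\qquad n\ge2.$$

*Proof:* Let $\rho=\sup\{|x|;\ R(x)\le|x|^{1/4}\}$. Summing (3) over dyadic intervals gives $P\{\rho>l\}\lesssim l^{-1/4}$.

Suppose that $q=|x|\vee|y|$ exceeds $2\rho\vee2$. Then either $|x|\ge q/2$ or $|x-y|\ge q/2$, and in both cases (2) yields
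$$\mathcal L(x,0;y,u)-R(x)\le\Gamma\log^2(2+2q)-(q/2)^{1/4}.$$
This is less than $-\Gamma$ when $q>Q=2\rho+C\Gamma^5$, for a suitable constant $C\ge2$. The value at $x=y=0$ is at least $-\Gamma$. Hence $m^n=m$ for $n\ge Q$, and $\|m\|\le\Gamma\log^2(2+2Q)$. All assertions now follow from the tails of $\rho$ and $\Gamma$. $\Box$

Let $\mathbf m=(m_1,\dots,m_k)$ consist of independent copies of $m$. We define
$$b_k=E\,\lambda^d\{D\mathbf m(u);\ 0\le u\le1\},\qquad c_k=2^{d/3}b_k.\tag{4}$$
These constants are finite by Lemma 2.2. Their positivity is part of Theorem 5.2.

## 3. Brownian maxima and loss of memory

Let $I=(I_1,\dots,I_k)$ be disjoint compact intervals of positive length, listed from left to right. Put
$$M_i(t)=\max_{I_i}h_t,\qquad X_t=DM(t).$$
The zeros of $X$ are the times when the $k$ maxima tie.

In this section $h_0=B$ is independent of $\mathcal L$, and $I_i=n^{16}I_i^0$, where the $I_i^0$ are fixed and $n$ is a large real number. Put $\Lambda=\log^{13}n$. A quantity is *negligible* if it is $\lesssim n^{-c}$ for an absolute constant $c>0$, where the constant factor may depend on the $I_i^0$. Multiplication by a power of $\Lambda$ preserves this property.

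Let $z_i$ be the maximizer of $B$ on $I_i$, and put $R_i(x)=B(z_i)-B(z_i+x)$. Let $\Omega_0$ be the event that each $z_i$ has distance greater than $n^4$ from $\partial I_i$. By the arcsine law, $P\Omega_0^c$ is negligible.

Given the $z_i$, the $2k$ halves of the $R_i$, run up to the endpoints of the intervals, are independent Brownian meanders [8]. A meander of length $l$ has density proportional to $\sqrt l/R(l)$ with respect to a Bessel process $R$ [14]. By Cauchy's inequality we get, uniformly in $l$,
$$P\{\text{meander}\in F\}\lesssim P\{R\in F\}^{1/2}.\tag{5}$$

We first show that, for one unit of time, each maximum evolves locally.

**Lemma 3.1** *There is a random variable $A$ with $EA^4\lesssim\Lambda^4$ such that $\sup_{u\le1}|M(u)-M(0)|\le A$. Outside an event of negligible probability, we have $A\le\Lambda$ and*
$$M_i(u)-M_i(0)=m^n[R_i,\mathcal L^{z_i}](u),\qquad u\le1,\ i\le k.$$

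*Proof:* A union bound over unit intervals gives
$$|B(x)-B(y)|\le\Gamma'(1+|x-y|)\log(2+|x|+|y|),\qquad x,y\in\mathbb R,$$
where $\Gamma'$ has Gaussian tails. Let $y\in\bigcup_iI_i$ and $u\le1$, and write $w=|x-y|$. Together with (2), the last bound yields
$$B(x)-B(y)+\mathcal L(x,0;y,u)\le C(\Gamma+\Gamma')(\log^2n)(1+w)^{3/2}-w^2.$$
Take $A=C'(\Gamma+\Gamma')^4\log^8n$ with a large constant $C'$. Then
$$B(x)-B(y)+\mathcal L(x,0;y,u)\le A-w^2/2,\qquad\mathcal L(y,0;y,u)\ge-A.\tag{6}$$
Hence $|h_u(y)-B(y)|\le A$, which proves the first assertion. Also $P\{A>\Lambda\}\lesssim1/n$.

Assume that $A\le\Lambda$ and that $\Omega_0$ occurs. Assume also that $R_i(y-z_i)>2\Lambda$ for all $y\in I_i$ with $|y-z_i|\ge n/2$. By (3) and (5), the last condition fails with probability $\lesssim(\Lambda/\sqrt n)^{1/2}$.

Let $(x,y)\in\mathbb R\times I_i$ attain $M_i(u)$. Since $M_i(u)\ge B(z_i)-\Lambda$, we get from (6)
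$$R_i(y-z_i)+w^2/2\le2\Lambda.$$
Thus $|y-z_i|<n/2$ and $|x-z_i|\le n$. Since $[z_i-n,z_i+n]\subset I_i$, the stated identity follows. $\Box$

The next lemma is the key step. Let $U=\bigcup_i(z_i-n^2,z_i+n^2)$, and let $\tilde h$ be the evolution with these windows removed:
$$\tilde h_t(y)=\sup_{x\notin U}\{B(x)+\mathcal L(x,0;y,t)\}.$$

**Lemma 3.2** *Outside an event of negligible probability, $\tilde h_t=h_t$ on $\mathbb R$ for all $t\ge n^6$.*

*Proof:* By the composition law it is enough to take $t=n^6$. Fix $i$, and put
$$S(x)=\mathcal L(z_i+x,0;z_i,n^6)-\mathcal L(z_i,0;z_i,n^6).$$
This process is independent of $B$. By scaling, (B3) applies to it on $[-n^4,n^4]$. We claim that each of the following inequalities fails with negligible probability:
$$\max_{[-n^2,n^2]}S\le\Lambda n,\qquad\max_{[0,n^4]}(S-R_i)>\Lambda n,\qquad\max_{[-n^4,0]}(S-R_i)>\Lambda n.\tag{7}$$

For the first inequality, use (B3) and a Gaussian tail bound. For the other two we work on $\Omega_0$. By (B3), Jensen's inequality, and (5), we may replace $S$ and $R_i$ by an independent Brownian motion and Bessel process, at the price of a fourth root. The event to be estimated then says that a four-dimensional Brownian motion avoids the cone
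$$\{(b,s)\in\mathbb R^3\times\mathbb R;\ s>(b\cdot b)^{1/2}+\Lambda n\}$$
up to time $n^4$. Whenever the motion crosses a dyadic annulus of radius at least $\Lambda n$, it hits the cone with conditional probability bounded below. So it reaches distance $n^{3/2}$ without hitting the cone with negligible probability. It fails to reach this distance by time $n^4$ with probability $\lesssim1/n$, since the mean exit time is of order $n^3$. This proves the claim.

Now assume $\Omega_0$ and (7). Since $R_i\ge0$ on $[-n^2,n^2]$, there exist $x_+>n^2$ and $x_-<-n^2$ such that
$$B(z_i+x_\pm)+\mathcal L(z_i+x_\pm,0;y,n^6)>B(z_i+x)+\mathcal L(z_i+x,0;y,n^6),\qquad|x|\le n^2,$$
when $y=z_i$. By (1), the inequality for $x_+$ remains true for all $y\ge z_i$, and the one for $x_-$ remains true for all $y\le z_i$. Hence the maximum defining $h_{n^6}(y)$ is not attained in the $i$th window for any $y$. $\Box$

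We finally describe the windows, given what lies outside them. Let $\mathcal O$ be the $\sigma$-field generated by the $z_i$ and the increments $B(x)-B(x')$ with $x,x'\notin U$. Let $\mathbf R$ be the restriction of $(R_1,\dots,R_k)$ to $[-n,n]$, and let $\beta$ be the distribution of $k$ independent two-sided Bessel processes on that interval.

**Lemma 3.3** *There is an $\mathcal O$-measurable probability density $f$ on $\mathbb R^d$ for which the following quantities are negligible:*

(i) $E\,\big\|P[(X_0,\mathbf R)\in\cdot\,|\mathcal O]-(f\cdot\lambda^d)\otimes\beta\big\|$,

(ii) $\sup_{|v|\le3\Lambda}E\int|f(x+v)-f(x)|\,dx$.

*Proof:* We may work on $\Omega_0\in\mathcal O$ and choose $f$ arbitrarily elsewhere. Fix $i$, and put
$$r_\pm=R_i(\pm n^2),\qquad\Delta=r_+-r_-,\qquad q(r)=re^{-r^2/4n^2}.$$
Let $\omega_\pm$ be the increment processes of the two meanders after time $n^2$. Given $z_i$, the pairs $(r_\pm,\omega_\pm)$ are independent. Their distributions are proportional to
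$$q(r)\,1\{r+\min\omega>0\}\,dr\,W(d\omega),$$
where $W$ is Wiener measure on the appropriate interval. Given these pairs, the initial parts of the meanders are independent Bessel bridges of length $n^2$ from 0 to $r_\pm$.

The $\sigma$-field $\mathcal O$ records $(z_i,\omega_\pm,\Delta)$ for each interval, together with the independent increments of $B$ outside the intervals. So the $k$ windows are conditionally independent, and $r_+$ has conditional density
$$g_i(r)\propto q(r)\,q(r-\Delta)\,1\{r>r_*\},$$
where $r_*\ge0\vee\Delta$ is $\mathcal O$-measurable. For $r>r_*$,
$$(\log g_i)'(r)=(2r-\Delta)\Big(\frac1{r(r-\Delta)}-\frac1{2n^2}\Big).$$
Hence $g_i$ is unimodal, with mode $r_0\le r_*+2n$.

We have $r_*\vee|\Delta|\le r_+\vee r_-$, and by (5) the right side exceeds $\Lambda n$ with negligible probability. When $r_*\vee|\Delta|\le\Lambda n$, the last display gives $(\log g_i)'\ge-2\Lambda/n$ on $(r_0,r_0+n]$. Since $g_i$ has integral 1, it follows that $\sup g_i\lesssim\Lambda/n$. By unimodality,
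$$\int|g_i(r+v)-g_i(r)|\,dr\le2|v|\sup g_i\lesssim|v|\Lambda/n.$$
Now $M_i(0)=B(z_i+n^2)+r_+$, and the differences between the variables $B(z_i+n^2)$ are $\mathcal O$-measurable. So $X_0$ has a conditional density $f$, and (ii) follows by shifting the first $d$ of the variables $r_+$.

For (i), condition also on all $r_\pm$, which determines $X_0$. A Bessel bridge from 0 to $r$ is the norm of a three-dimensional Brownian bridge from 0 to $re$, where $e$ is a unit vector. On $[0,n]$, the total variation distance between this bridge and Brownian motion equals the distance between their distributions at time $n$. These are $N(re/n,\,2(n-1)\mathrm{Id})$ and $N(0,\,2n\,\mathrm{Id})$. Their distance is $\lesssim rn^{-3/2}+n^{-1}$, which is negligible for $r\le\Lambda n$. This proves (i). $\Box$

## 4. Hitting and occupation asymptotics

In this section we keep $h_0=B$, but the intervals $I_i$ are fixed. A measurable function $\Phi$ on $C([0,1],\mathbb R^d)$ is *admissible* if $|\Phi|\le1$ and $\Phi$ vanishes on all paths that avoid $[-1,1]^d$. For such $\Phi$ put
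$$\langle\Phi\rangle=\int E\,\Phi(v+D\mathbf m)\,dv,\qquad L_t^{\Phi,\varepsilon}(x)=\varepsilon^{-d/3}\int_0^t\Phi\big(\varepsilon^{-1/3}(X_{s+\varepsilon\,\cdot}-x)\big)\,ds.$$
The first integral converges by Lemma 2.2. The next result shows that the asymptotic behavior of $L^{\Phi,\varepsilon}$ depends on $\Phi$ only through $\langle\Phi\rangle$.

**Theorem 4.1** *There is an absolute constant $c>0$ such that, uniformly over admissible $\Phi$ with $\langle\Phi\rangle=0$, we have as $\varepsilon\to0$*
$$\int E\sup_{t\le1}|L_t^{\Phi,\varepsilon}(x)|\,dx\lesssim\varepsilon^c.$$

*Proof:* Put $\varepsilon=n^{-24}$, and write $\|Y\|_1=\int E|Y(x)|\,dx$. The process $n^8h_{\varepsilon t}(n^{-16}y)$ is distributed as $h$. After this rescaling we are in the setting of Section 3, and the quantity to be estimated becomes
$$n^{-24}\,\Big\|\sup_{T\le n^{24}}\Big|\int_0^T\Phi(X_{t+\cdot}-x)\,dt\Big|\,\Big\|_1.$$
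Let $t_j=jn^6$ and $Y_j(x)=\Phi(X_{t_j+\cdot}-x)$ for $j\ge0$. Divide the time axis into the progressions $(s+t_j)$ with $0\le s<n^6$. Since $X$ is stationary by (B1), it is enough to show that
$$n^{-18}\,\Big\|\max_{J\le n^{18}}\Big|\sum_{j\le J}Y_j\Big|\,\Big\|_1\quad\text{is negligible.}\tag{8}$$
Here we may change the $Y_j$ by terms whose norms are uniformly negligible.

We begin with a truncation. For $\mathbb R^k$-valued paths $\mu$ put
$$\tilde\Phi(v,\mu)=\Phi(v+D\mu)\,1\{\|\mu\|\le\Lambda\}.$$
Using independent landscapes $\mathcal L_1,\dots,\mathcal L_k$, define
$$\Psi(v,\mathbf r)=E\,\tilde\Phi\big(v,(m^n[r_i,\mathcal L_i])_{i\le k}\big).$$
Both functions are bounded by 1 and vanish for $|v|>3\Lambda$. With $\chi=1\{|X_0|\le\Lambda n^8\}$, put
$$Y_0'(x)=\chi\,\tilde\Phi\big(X_0-x,(m^n[R_i,\mathcal L^{z_i}])_{i\le k}\big),\qquad Y_0''(x)=\chi\,\Psi(X_0-x,\mathbf R).$$
Let $Y_j'$ and $Y_j''$ be the same functions of $h_{t_j}$ and the landscape after time $t_j$.

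A Gaussian tail bound shows that $P\{\chi=0\}$ is negligible. So by Lemma 3.1, the functions $Y_0$ and $Y_0'$ agree outside an event of negligible probability. Furthermore,
$$\int|Y_0(x)|\,dx\lesssim(1+A)^d,\qquad\int|Y_0'(x)|\,dx\lesssim\Lambda^d.$$
By Cauchy's inequality and stationarity, $\|Y_j-Y_j'\|_1$ is negligible.

Let $\mathcal F_j$ be generated by $B$ and the landscape up to time $t_j$, and let $\mathcal G_j$ be generated by the functions $h_{t_l}-h_{t_l}(0)$ with $l\ge j$. The intervals have mutual distances of order $n^{16}$, so Lemma 2.1 gives
$$\|E[Y_j'|\mathcal F_j]-Y_j''\|_1\lesssim\Lambda^d/n.$$
Up to terms of negligible norm, we thus have
$$Y_j=\big(Y_j'-E[Y_j'|\mathcal F_j]\big)+\big(Y_j''-E[Y_j''|\mathcal G_{j+1}]\big)+E[Y_j''|\mathcal G_{j+1}].\tag{9}$$

Note that $Y_j'$ is $\mathcal F_{j+1}$-measurable and $Y_j''$ is $\mathcal G_j$-measurable. For each $x$, the first terms in (9) are therefore martingale differences, and the second terms are reverse martingale differences. Their squared norms in $L^2(\lambda^d\otimes P)$ are $\lesssim\Lambda^d$, and they vanish for $|x|>2\Lambda n^8$. By Doob's and Cauchy's inequalities, their contribution to (8) is
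$$\lesssim n^{-18}\,(\Lambda n^8)^{d/2}\,(n^{18}\Lambda^d)^{1/2}=\Lambda^dn^{4d-9}\le\Lambda^2/n.$$
This is the step that requires $k\le3$.

By stationarity, it remains to show that $\|E[Y_0''|\mathcal G_1]\|_1$ is negligible. We may drop the factor $\chi$ and consider $Z(x)=\Psi(X_0-x,\mathbf R)$. Let $F=(h_{t_l}-h_{t_l}(0))_{l\ge1}$, and define $\tilde F$ in the same way from $\tilde h$. For some measurable function $\varphi$ with $|\varphi|\le1$,
$$\|E[Z|\mathcal G_1]\|_1=\int E\,Z(x)\,\varphi(x,F)\,dx.$$
Since $\int|Z(x)|\,dx\lesssim\Lambda^d$, Lemma 3.2 allows us to replace $F$ by $\tilde F$, with a negligible error. Now $\tilde F$ is measurable with respect to $\mathcal O\vee\sigma(\mathcal L)$, while $Z$ is a function of $B$, which is independent of $\mathcal L$. The new integral is therefore at most $\|E[Z|\mathcal O]\|_1$.

Put $\psi(v)=\int\Psi(v,\mathbf r)\,\beta(d\mathbf r)$. By Lemma 3.3(i), the last norm differs negligibly from
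$$E\int\Big|\int f(x+v)\,\psi(v)\,dv\Big|\,dx\le\Big|\int\psi(v)\,dv\Big|+\int|\psi(v)|\;E\!\int|f(x+v)-f(x)|\,dx\,dv.$$
The second term is negligible by Lemma 3.3(ii). By Lemma 2.2 and Cauchy's inequality, $\int\psi(v)\,dv$ differs negligibly from $\langle\Phi\rangle=0$. This proves (8). $\Box$

With $c$ as in Theorem 4.1, fix $\gamma\in(0,1/3]$ with $\gamma<c/2$. Let $\xi:[s,t]\to\mathbb R^d$ be a continuous path with zero set $Z$. We call $\xi$ *regular* if there is a finite diffuse measure $\ell$ on $[s,t]$, its *local time*, such that as $\varepsilon\to0$, uniformly in $r\in[s,t]$,
$$\begin{aligned}k^{-1}\varepsilon^{-d}\,\lambda\{u\in[s,r];\ \xi_u\in\varepsilon H\}&=\ell[s,r]+O(\varepsilon^\gamma),\\ \varepsilon^{-d/3}\,\lambda(Z^\varepsilon\cap[s,r])&=c_k\,\ell[s,r]+O(\varepsilon^\gamma).\end{aligned}\tag{10}$$
Effects at the endpoints contribute $O(\varepsilon^{1/3})$ to the second line. Hence regularity is preserved under restriction and finite concatenation.

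Let $I_i'\supset I_i$ be disjoint compact intervals. By a *Brownian null set* we mean a Borel set $N\subset\prod_iC(I_i')$ that is invariant under addition of a constant to any coordinate, and that a.s. does not contain the restrictions of $B$. We write $h_t\in N$ when the restrictions of $h_t$ lie in $N$.

**Lemma 4.2** *Let $h_0=B$, and fix a Brownian null set $N$. Then a.s., for almost every $x\in\mathbb R^d$, the path $X-x$ is regular on $[0,1]$, and its local time gives no mass to $\{t;\ h_t\in N\}$.*

*Proof:* Put $\Phi_0(\omega)=k^{-1}1\{\omega(0)\in H\}$ and $\Phi_1(\omega)=1\{0\in\omega[0,1]\}$. Then $\langle\Phi_0\rangle=1$ and $\langle\Phi_1\rangle=b_k$. For $q\in[1/2,1]$ we have $L^{\Phi_0,q\varepsilon}-L^{\Phi_0,\varepsilon}=L^{\Phi,\varepsilon}$, where
$$\Phi(\omega)=k^{-1}\big(q^{-d/3}1\{\omega(0)\in q^{1/3}H\}-1\{\omega(0)\in H\}\big)$$
is admissible with $\langle\Phi\rangle=0$. Summing the bounds of Theorem 4.1 over dyadic scales, we see that $L^{\Phi_0,\varepsilon}$ converges in the norm of that theorem. The limit $\ell_t(x)$ is continuous and nondecreasing in $t$. Applying the theorem also to a multiple of $\Phi_1-b_k\Phi_0$, we get
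$$\int E\sup_{t\le1}\big|L_t^{\Phi_i,\varepsilon}(x)-\langle\Phi_i\rangle\,\ell_t(x)\big|\,dx\lesssim\varepsilon^c,\qquad i=0,1.$$

Take $\varepsilon_j=j^{-1/\gamma}$. Since $\sum_j\varepsilon_j^{c-\gamma}<\infty$, the suprema are $O(\varepsilon_j^\gamma)$ along this sequence, a.e. with respect to $\lambda^d\otimes P$. Moreover, $\varepsilon^{d/3}L_t^{\Phi_i,\varepsilon}(x)$ is nondecreasing in $\varepsilon$, and $\varepsilon_j/\varepsilon_{j+1}=1+O(\varepsilon_j^\gamma)$. So the same bound holds as $\varepsilon\to0$ through all values.

The first line of (10) follows from the bound for $L^{\Phi_0,\varepsilon^3}$. The second line follows from the bound for $L^{\Phi_1,2\varepsilon}$, since $[u,u+2\varepsilon]$ meets the zero set iff $u+\varepsilon$ lies within distance $\varepsilon$ of it.

Finally, $\int L_t^{\Phi_0,\varepsilon}(x)\,dx=t$, and so a.s. $\int\ell_t(x)\,dx=t$ for all $t\le1$. Thus the local times integrate to Lebesgue measure. By (B1) and Fubini's theorem we have $\lambda\{t;\ h_t\in N\}=0$ a.s., which gives the last assertion. $\Box$

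## 5. Minkowski content and local time

We now pass from Brownian initial data and almost every level to arbitrary initial data and level zero. Over a short time, changing the level amounts to adding different constants to the profile near the different intervals.

**Lemma 5.1** *Fix any initial profile $h_0$, intervals $I=(I_1,\dots,I_k)$, and a Brownian null set $N$. Then a.s. $X$ is regular on every compact subinterval of $(0,\infty)$, and its local time $\ell_I$ gives no mass to $\{t;\ h_t\in N\}$.*

*Proof:* Choose disjoint compact intervals $J_i$ that contain the $I_i'$ in their interiors, and put $J=\bigcup_iJ_i$. For $g\in C(J)$ define the localized evolution
$$h_u^g(y)=\max_{x\in J_i}\{g(x)+\mathcal L(x,0;y,u)\},\qquad y\in I_i'.$$
Let $X^g$ be the corresponding path of differences of the maxima over the $I_i$. Say that $(g,\mathcal L)$ is *good up to time $u$* if $X^g$ is regular on $[0,u]$ and its local time gives no mass to $\{t;\ h_t^g\in N\}$. For $v\in\mathbb R^k$, let $g+v$ be the function equal to $g+v_i$ on $J_i$. Then $X^{g+v}=X^g+Dv$, and the set $\{t;\ h^g_t\in N\}$ is unchanged.

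Call $(f,\mathcal L)$ *$K$-bounded* if $\Gamma\le K$, $|f|\le K$ on $J$, and $f(x)\le K(1+|x|)$ on $\mathbb R$. For $y\in I_i'$ and $x\notin J_i$ we have $1+|x|\lesssim|x-y|$. So by (2) there are nonincreasing constants $u_K\in(0,1]$ with the following property: for every $K$-bounded pair, the evolution from $f$ agrees on $\bigcup_iI_i'$ with the localized evolution, up to time $u_K$.

Define $b\in C(J)$ by $b=B-B(\min J_i)$ on $J_i$. Write $B=B'+B''$, where $B'$ accumulates the increments of $B$ inside $J$ and $B''$ accumulates those outside. Then $B''$ is independent of $(b,\mathcal L)$. With positive probability we have $|B''|\le1$ on $J$ and $|B''(x)|\le1+|x|$ everywhere. On that event, the conditions
$$\|b\|\le2K,\qquad\Gamma\le K\tag{11}$$
imply that $(B,\mathcal L)$ is $K'$-bounded, where $K'=4kK+1$. By Lemma 4.2 and Fubini's theorem, it follows that for almost every $(b,\mathcal L)$ satisfying (11), the pair $(b+v,\mathcal L)$ is good up to time $u_{K'}$ for almost every $v$.

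Now consider the process started from $h_0$, and fix $s>0$. Given $b$, the vector $D(B(\min J_i))_{i\le k}$ has a density. So by (B2), the distribution of $h_s$ on $J$, modulo a common additive constant, is absolutely continuous with respect to that of $b+v$, where $v$ has Lebesgue measure as its distribution. The landscape after time $s$ is independent of $h_s$.

Hence the following holds a.s. for all rational $s>0$ and all integers $K$. If $h_s$ and the landscape shifted by time $s$ form a $K$-bounded pair, then both assertions of the lemma hold on $[s,s+u_{K'}]$. By (2), a single random $K$ serves for all $s$ in a compact subinterval of $(0,\infty)$. Finitely many of the intervals $[s,s+u_{K'}]$ then cover any given compact set of times. $\Box$

It remains to combine the local times $\ell_I$. The constant $c_k$ below is given by (4), and $\xrightarrow{v}$ denotes vague convergence on $(0,\infty)$.

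**Theorem 5.2** *Let $h_0$ be decaying, and let $k\in\{2,3\}$. For every $a>0$ there is a locally finite, diffuse random measure $\ell_k^a$, carried by $\mathcal T_k\cap\mathcal T_k^a$, such that a.s. as $\varepsilon\to0$:*

(i) $k^{-1}\varepsilon^{1-k}\,1\{G_k^a\le\varepsilon\}\cdot\lambda\xrightarrow{v}\ell_k^a$,

(ii) $\varepsilon^{(1-k)/3}\,1_{(\mathcal T_k^a)^\varepsilon}\cdot\lambda\xrightarrow{v}c_k\,\ell_k^a$.

*Moreover, $0<c_k<\infty$, and a.s. every nonempty open interval in $(0,\infty)$ has positive $\ell_k^a$-measure for all sufficiently small rational $a$. For the narrow wedge, $\ell_k^a\ne0$ a.s. for every $a>0$.*

*Proof:* By Lemma 3.2 and Corollary 3.3 of [5], a.s. $h_t(y)\to-\infty$ as $|y|\to\infty$, locally uniformly in $t>0$. Write $X^I$ for the path associated with $I$, and $Z_I$ for its zero set. Let $\Sigma_I$ be the set of times when $h_t$ has exactly $k$ maximizers, one in the interior of each $I_i$, with mutual distances greater than $a$.

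Fix $\tau\in\Sigma_I$, with maximizers $z_1<\dots<z_k$. Choose $\rho<a/2$ so small that $[z_i-\rho,z_i+\rho]\subset I_i$ and $z_{i+1}-z_i>a+2\rho$. By continuity and decay, there are a neighborhood $V$ of $\tau$ and an $\varepsilon_0>0$ such that, for $t\in V$, every $y$ with $h_t(y)\ge\max h_t-\varepsilon_0$ lies within distance $\rho$ of some $z_i$. Consequently,
$$G_k^a(t)\le\varepsilon\iff X_t^I\in\varepsilon H,\qquad t\in V,\ 0\le\varepsilon\le\varepsilon_0.\tag{12}$$
In particular $\mathcal T_k^a\cap V=Z_I\cap V$. By Lemma 5.1, the measures in (i) and (ii) converge vaguely on $V$ to $\ell_I$ and $c_k\ell_I$, respectively.

Next we show that no mass accumulates elsewhere. Let $I$ range over the $k$-tuples of disjoint cells $[ja/3,(j+1)a/3]$ that contain points $y_i\in I_i$ with $y_{i+1}-y_i\ge a$. Define $G^I$ in the same way as $G_k^a$, with the additional constraints $y_i\in I_i$. Then $G^I$ is continuous, and its zero set $S_I$ is a closed subset of $Z_I$. For $0\le\varepsilon\le1$,
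$$\{G_k^a\le\varepsilon\}=\bigcup\nolimits_I\{G^I\le\varepsilon\},\qquad\{G^I\le\varepsilon\}\subset\{X^I\in\varepsilon H\},$$
and by the decay the union is locally finite.

By Lemma 5.1, the measures in (i) and (ii) are therefore locally bounded. The sets $\{G^I\le\varepsilon\}$ and $S_I^\varepsilon$ shrink to $S_I$, so every vague limit point $\nu$ satisfies
$$\nu\le\kappa\sum\nolimits_I1_{S_I}\cdot\ell_I,$$
where $\kappa=1$ in case (i) and $\kappa=c_k$ in case (ii).

Apply Lemma 5.1 to countably many Brownian null sets. It shows that the following properties hold for $\ell_I$-almost every $t$:

- $h_t$ has a unique maximizer in each $I_i$, and it lies in the interior;
- no two of these points are at distance exactly $a$;
- for all disjoint intervals $I_i'\supset I_i$ with rational endpoints, $h_t$ has a unique maximizer in each $I_i'$.

Every real number belongs to some interval of such a family $(I_i')$. For $t\in S_I$, the third property therefore excludes any further global maximizer. Hence $\ell_I(S_I\setminus\Sigma_I)=0$.

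Thus $\nu$ is carried by the disjoint sets $\Sigma_I$, and by (12) it equals $\kappa\ell_I$ in a neighborhood of $\Sigma_I$. So the limit point is unique, and (i) and (ii) hold with
$$\ell_k^a=\sum\nolimits_I1_{\Sigma_I}\cdot\ell_I.\tag{13}$$

We turn to the positivity. By Theorem 1.3 of [5], a.s. $\mathcal T_k\cap O$ has Hausdorff dimension $1-d/3$ for every nonempty open interval $O\subset(0,\infty)$. Each point of $\mathcal T_k\cap O$ lies in a set $Z_I\cap[s,t]$, where $[s,t]\subset O$, the intervals $I_i$ and $[s,t]$ have rational endpoints, and (12) holds near $[s,t]$ for some rational $a$. There are countably many such sets, so one of them has dimension greater than $1-d/3-\gamma$.

Suppose that $c_k\ell_I[s,t]=0$ for this set. By (10), its $\varepsilon$-neighborhood then has Lebesgue measure $O(\varepsilon^{d/3+\gamma})$. Its dimension is then at most $1-d/3-\gamma$, a contradiction. Hence $c_k>0$ and $\ell_k^aO\ge\ell_I[s,t]>0$. By (i), the measure $\ell_k^a$ increases as $a$ decreases, so the same is true for all smaller rational $a$.

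For the narrow wedge, scaling shows that $P\{\ell_k^a\ne0\}$ does not depend on $a$. We have just seen that it tends to 1 as $a\to0$. $\Box$

Since $\ell_k^a$ is diffuse, part (ii) shows that a.s. every set $\mathcal T_k^a\cap[s,t]$ with $0<s<t$ has a finite Minkowski content in dimension $(4-k)/3$, equal to $c_k\ell_k^a[s,t]$. As for Brownian zeros, the local time can also be recovered by counting gaps.

**Corollary 5.3** *In the setting of Theorem 5.2, let $N_{s,t}(r)$ be the number of components of $(s,t)\setminus\mathcal T_k^a$ of length greater than $r$. Then a.s., for all $0<s<t$, we have as $r\to0$*
$$r^{(4-k)/3}N_{s,t}(r)\to\frac{k-1}3\,b_k\,\ell_k^a[s,t].$$

*Proof:* The set $\mathcal T_k^a$ is closed in $(0,\infty)$ and has Lebesgue measure 0. Hence
$$\lambda\big((\mathcal T_k^a)^\varepsilon\cap[s,t]\big)=\int_0^{2\varepsilon}N_{s,t}(r)\,dr+O(\varepsilon).$$
Theorem 5.2(ii) gives $\varepsilon^{-d/3}\int_0^\varepsilon N_{s,t}(r)\,dr\to b_k\ell_k^a[s,t]$. Since $N_{s,t}$ is nonincreasing, the assertion follows by the monotone density theorem. $\Box$

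Finally, the local time gives a meaning to a typical exceptional time, and we can identify the shape of the peaks at such a time.

**Corollary 5.4** *In the setting of Theorem 5.2, let $Q$ be a probability measure that is absolutely continuous with respect to $P(d\omega)\,\ell_k^a(\omega,dt)$. Under $Q$, the profile $h_t$ has exactly $k$ maximizers $z_1<\dots<z_k$. As $r\to0$, the processes*
$$r^{-1}\big(h_t(z_i)-h_t(z_i+r^2x)\big),\qquad i\le k,$$
*converge jointly to $k$ independent two-sided Bessel processes, in total variation on every compact interval.*

*Proof:* By (13), we can split $Q$ into countably many parts $Q'$. On each part the tuple $I$ is fixed, and every $z_i$ has distance at least some fixed $\rho>0$ from $\partial I_i$.

By Lemma 5.1, the increments of $h_t$ on the intervals $I_i$ are absolutely continuous under $Q'$ with respect to independent Brownian motions. The meander description in Section 3 then shows that the processes $h_t(z_i)-h_t(z_i+\cdot)$ on $[-\rho,\rho]$ have a joint density $\varphi$ with respect to independent two-sided Bessel processes.

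Restriction to a smaller interval $[-\rho',\rho']$ replaces $\varphi$ by a conditional expectation. By reverse martingale convergence and Blumenthal's zero-one law, this tends in $L^1$ to the constant $\|Q'\|$ as $\rho'\to0$. It remains to use the scale invariance of Bessel processes and sum over $Q'$. $\Box$
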